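# Eigenvalues and resonances of the dissipative acoustic operator outside a convex body

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave equation outside a convex body with the boundary condition $\partial_\nu u=\gamma\,\partial_tu$, $0<\gamma<1$. For smooth strictly convex bodies, the high-frequency poles in $\operatorname{Re}\lambda\le c|\lambda|^{1/3}$ lie in an explicit band at positive distance from the imaginary axis, and they obey a Weyl law with remainder $O(r^{d-2})$. This corrects and strengthens two theorems of Petkov. In dimension three we prove Petkov's conjecture that there are no eigenvalues, for all convex bodies, and obtain an optimal resonance gap at all frequencies. In all sufficiently large dimensions we show that the conjecture is false.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body with boundary $\Gamma$, exterior $\Omega$, and unit normal $\nu$ pointing into $\Omega$. Let $G$ generate the wave semigroup with boundary condition $\partial_\nu u=\gamma\,\partial_tu$. Its eigenvalues are the numbers $\lambda=-k$, $\operatorname{Re}k>0$, for which
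$$(\Delta-k^2)u=0\ \text{ in }\Omega,\qquad -\partial_\nu u=k\gamma u\ \text{ on }\Gamma\tag{1}$$
has a nonzero solution in $H^1(\Omega)$.

For odd $d$ the resolvent continues meromorphically from $\operatorname{Re}\lambda<0$ to $\mathbb C$. Its *poles* are the eigenvalues and the incoming resonances. At a pole, (1) has a nonzero solution which near infinity is the continued free Green function convolved with a compactly supported source.

Let $\Lambda(k):u|_\Gamma\mapsto-\partial_\nu u$ be the exterior Dirichlet-to-Neumann map, continued from $\operatorname{Re}k>0$. Where the Dirichlet resolvent is holomorphic, the poles correspond, with multiplicity, to the characteristic values of $\Lambda(k)-k\gamma$ [P2, §2].

### Previous results

Suppose $0<\gamma<1$.

* Improving work of Majda, Petkov [P1] confined the eigenvalues to $|\operatorname{Re}\lambda|\le C_\varepsilon(1+|\operatorname{Im}\lambda|^{1/2+\varepsilon})$.
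* For smooth strictly convex $K\subset\mathbb R^3$, Ikawa proved $\operatorname{Re}\Lambda(k)\ge\operatorname{Re}k-C$ for large $\operatorname{Re}k$ (see [P3, Theorem 3.1]).
* For strictly convex $K$, Theorem 1.1 of [P2] states that the poles with $\operatorname{Re}\lambda\le c\log|\lambda|$ satisfy $\operatorname{Re}\lambda=O(|\lambda|^{-\infty})$. Theorem 1.2 there states a Weyl law in $|\operatorname{Re}\lambda|\le C|\lambda|^{-2}$. That paper conjectures that $G$ has no eigenvalues.
* The June 2026 preprint [P3] announces a proof of this conjecture for smooth strictly convex bodies in every odd dimension.

### New results

Let $S$ be the shape operator of $\Gamma$ and $H=\operatorname{tr}S$. "Strictly convex" means $S>0$. The set $\Sigma=\{|\xi|^2=1-\gamma^2\}\subset T^*\Gamma$ is the unit cosphere bundle of the metric $(1-\gamma^2)g_\Gamma$. Let $\Phi_t$ be its geodesic flow, and define on $\Sigma$
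$$\alpha=\frac{\gamma^2H+S(\xi,\xi)}{2\gamma(1-\gamma^2)},\qquad \langle\alpha\rangle_t=\frac1t\int_0^t\alpha\circ\Phi_v\,dv .$$
Put $A_-=\sup_{t>0}\min\langle\alpha\rangle_t$ and $A_+=\inf_{t>0}\max\langle\alpha\rangle_t$. Note that $A_-\ge\min\alpha>0$.

**Theorem 1.** *Let $d\ge3$ be odd, $K$ smooth and strictly convex, and $\gamma\in C^\infty(\Gamma;(0,1))$. There is $c_0>0$ such that the poles in $\{\operatorname{Re}\lambda\le c_0|\lambda|^{1/3}\}$ have the following properties.*

1. *For each $\delta>0$, all but finitely many satisfy $A_--\delta\le\operatorname{Re}\lambda\le A_++\delta$. In particular, $G$ has finitely many eigenvalues.*
2. *The number with $|\lambda|\le r$ is*
$$\frac{2\operatorname{vol}(B^{d-1})}{(2\pi)^{d-1}}\int_\Gamma(1-\gamma^2)^{\frac{d-1}2}dS\;r^{d-1}+O(r^{d-2}).$$

For the unit ball and constant $\gamma$ we get $A_-=A_+=\frac{1+(d-2)\gamma^2}{2\gamma(1-\gamma^2)}$, so the band is exact in that case.

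**Theorem 2.** *Let $K\subset\mathbb R^3$ be any convex body and $0\le\gamma\in L^\infty(\Gamma)$.*

1. *All eigenvalues of $G$ are real. If $\gamma\le1$ there are none.*
2. *If $\Gamma$ is smooth with principal curvatures $\ge\kappa>0$, and $\gamma\le1$, then every pole satisfies $\operatorname{Re}\lambda\ge\kappa$.*

The constant $\kappa$ is optimal. On the ball of radius $1/\kappa$ with constant $\gamma<1$, the function $e^{\lambda|x|}/|x|$ gives the pole $\lambda=\kappa/(1-\gamma)$.

**Theorem 3.** *For every sufficiently large $d$ there are a smooth strictly convex $K\subset\mathbb R^d$ and $\gamma\in C^\infty(\Gamma;(0,1))$ such that $G$ has an eigenvalue with $\operatorname{Re}\lambda<0$.*

Theorem 1 strengthens the eigenvalue part of [P2, Theorem 1.1] and enlarges its logarithmic region to a cubic one. It also shows that the resonance part of that theorem, and [P2, Theorem 1.2], are false as stated. The Weyl constant there is right, but the resonances do not approach the imaginary axis. The argument of [P2, §4.3] treats the hyperbolic parametrix as self-adjoint, and Lemma 5(c) below gives the missing term.

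Theorem 2 proves the three-dimensional case of the statement in [P3], without smoothness or strict convexity. Theorem 3 shows that the statement is false for large $d$. Our proofs do not use [P3]. We do not determine the smallest dimension in which eigenvalues occur.

### Tools and credit

We use standard semiclassical calculus [Z] and three published results.

* A smooth strictly convex body has only finitely many Dirichlet resonances in $\operatorname{Re}k\ge-c|k|^{1/3}$, for small $c$ [HL].
* A nonnegative second-order elliptic operator on a closed $n$-manifold satisfies the Weyl law with remainder $O(r^{n-1})$ [H].
* For holomorphic Fredholm families, the number of characteristic values inside a contour is invariant under deformations that remain invertible on the contour [GS]. In particular, isolated characteristic values persist under small holomorphic perturbations in norm. We call this Rouché's theorem.

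Complex scaling up to the boundary comes from [HL, SZ]. The finite-rank counting method is due to Markus and Matsaev [MM], and the averaging argument is that used for damped waves in [S]. Related bands for transmission problems appear in [Ga]. The functions $z^me^{-kr}/r$ in §2 are classical solutions of Bateman type. Notation introduced in the proof of one theorem is local to that proof.

## 2. Dimension three

Let $\Gamma'\subset\mathbb R^3$ be a smooth closed convex surface, $\mu$ a distribution compactly supported inside it, and $k\in\mathbb C$. At $x\in\Gamma'$ take a positively oriented orthonormal frame $(e_1,e_2,\nu)$, where $e_1,e_2$ are principal directions with curvatures $\kappa_1,\kappa_2$. Put
$$r=|x-y|,\qquad z=\frac{(x-y)\cdot(e_1+ie_2)}{r+(x-y)\cdot\nu},\qquad u_m(x)=\int z^m\,\frac{e^{-kr}}r\,d\mu(y).$$
By convexity, $|z|\le1-c$ for $y$ near $\operatorname{supp}\mu$.

**Proposition 4.** *With integrals over $\Gamma'$,*
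$$\begin{aligned}-\operatorname{Re}\int\bar u_0\,\partial_\nu u_0={}&\operatorname{Re}k\int\Big(|u_0|^2+2\sum_{m\ge1}|u_m|^2\Big)\\&+\frac12\int\sum_{m\ge0}(m+1)\Big(\kappa_1|u_m+u_{m+2}|^2+\kappa_2|u_m-u_{m+2}|^2\Big).\end{aligned}\tag{2}$$

*Proof.* Take two source points $y,y'$, and mark quantities belonging to $y'$ by a prime. First freeze the frame, with $e_3=\nu$, and let $x$ vary in space. With $\partial_\pm=\partial_1\pm i\partial_2$ we have
$$\partial_3z=-z/r,\quad\partial_-z=1/r,\quad\partial_+z=-z^2/r,\quad(\partial_3+z\partial_-)r=1,\quad(\partial_+-z\partial_3)r=z.$$
Set
$$p=z\bar z',\qquad Y=\big(z+\bar z',\,-i(z-\bar z'),\,1-p\big),\qquad W=\frac Y{1-p},\qquad F=\frac{e^{-kr-\bar kr'}}{rr'}.$$
Then $Y\cdot\nabla=(\partial_3+z\partial_-)+\bar z'(\partial_+-z\partial_3)$. Also, $Y$ is unchanged if we conjugate and exchange $y,y'$. Hence
$$Y\cdot\nabla p=0,\qquad Y\cdot\nabla r=Y\cdot\nabla r'=1+p,\qquad\operatorname{div}Y=(1+p)(1/r+1/r').$$
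It follows that
$$\operatorname{div}(FW)=-2\operatorname{Re}k\;F\,\frac{1+p}{1-p}.\tag{3}$$

Let $\theta=(x-y)/r$ and $Z=\theta+\theta'+i\,\theta\times\theta'$. Since $z$ is the stereographic coordinate of $\theta$, substitution gives
$$Z=\frac{2(1+\bar p)}{(1+|z|^2)(1+|z'|^2)}\,Y.$$
So $W=Z/(Z\cdot\nu)$ depends on the frame only through $\nu$, and $W\cdot\nu=1$.

Now let $\nu=\nu(x)$. Then $F(W-\nu)$ is a smooth tangent field on $\Gamma'$. Along $e_j$ the normal changes by $\kappa_je_j$, which changes $W$ by $-\kappa_jW_jW$. Therefore
$$\operatorname{div}_{\Gamma'}\big(F(W-\nu)\big)=\operatorname{div}(FW)-\partial_\nu F-F\sum_{j=1}^2\kappa_j(1+W_j^2),$$
where $\operatorname{div}(FW)$ is the frozen divergence (3). Integrating over $\Gamma'$ gives
$$-\int\partial_\nu F=\int F\Big[2\operatorname{Re}k\,\frac{1+p}{1-p}+\frac{\kappa_1(1+z^2)(1+\bar z'^2)+\kappa_2(1-z^2)(1-\bar z'^2)}{(1-p)^2}\Big].$$
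Expand in powers of $p$ and apply $\mu\otimes\bar\mu$. ∎

*Proof of Theorem 2.* By Green's formula, each solution considered below has the form $u_0$ in $\Omega$, with $\mu$ supported in $K$.

(1) Let $0\ne f\in H^{1/2}(\Gamma)$ and put $\Psi(k)=\langle(\Lambda(k)-k)f,f\rangle$ for $\operatorname{Re}k>0$. Apply (2) to the solution with trace $f$, on smooth convex surfaces converging to $\Gamma$ from outside. The fluxes converge by Green's formula. The integrals of $|u|^2$ converge because the surfaces are uniformly Lipschitz radial graphs whose normals converge almost everywhere. Hence $\operatorname{Re}\Psi\ge0$.

The function $\Psi$ is holomorphic and real on $(0,\infty)$. The limit $\Psi(0+)$ is the exterior Dirichlet energy of $f$, which is finite and positive. By the minimum principle, $\operatorname{Re}\Psi>0$.

If $f$ is the trace of an eigenfunction at $k_0$, then $\Psi(k_0)=k_0\int(\gamma-1)|f|^2$. This is impossible if $\gamma\le1$, and in general it forces $\arg\Psi(k_0)=\arg k_0$. The hyperbolic distance from $k$ to $(0,\infty)$ increases with $|\arg k|$. If $k_0$ were not real, the equality case of the Schwarz–Pick lemma would therefore give $\Psi=ck$ or $\Psi=c/k$. Both contradict $0<\Psi(0+)<\infty$.

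(2) If $\kappa_1,\kappa_2\ge\kappa'$, the last line of (2) is at least $\kappa'\int(|u_0|^2+2\sum_{m\ge1}m|u_m|^2)$. Apply this on outer parallel surfaces and let their distance to $\Gamma$ tend to zero. We obtain
$$-\operatorname{Re}\int_\Gamma\bar u\,\partial_\nu u\ge(\operatorname{Re}k+\kappa)\int_\Gamma|u|^2\qquad(\operatorname{Re}k>-\kappa).$$
For a solution of (1) this reads $\int(\kappa+(1-\gamma)\operatorname{Re}k)|u|^2\le0$. The weight is positive, so the Cauchy data of $u$ vanish and $u=0$. ∎

## 3. The Dirichlet-to-Neumann map at high frequency

Assume the hypotheses of Theorem 1. Put $n=d-1$, $L=-\Delta_\Gamma$ and $h=1/|k|$. The poles are symmetric under conjugation, so we take $\operatorname{Im}k\ge0$ and $\operatorname{Re}k\ge-c_0|k|^{1/3}$, with $c_0$ and $h$ small. Let $\|f\|_{\pm1}=\|(1+h^2L)^{\pm1/2}f\|$ be the norms of $H_h^{\pm1}(\Gamma)$.

Define $B=b(L)$ as follows. If $|k^2+\mu|\ge h^{-4/3}$, let $b(\mu)=\sqrt{k^2+\mu}$, with argument in $(-\pi/4,3\pi/4)$. Otherwise let $b(\mu)=h^{-2/3}$.

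**Lemma 5.**

(a) $\|(\Lambda-B)f\|\le Ch^{-2/3}\|f\|_1$.

(b) *If $f$ is spectrally supported in $\{|k^2+\mu|\ge\delta|k|^2\}$, then $\|(\Lambda-B)f\|\le C_\delta\|f\|_1$.*

(c) *If $\operatorname{Re}k=O(1)$ and $\chi\in C_c^\infty((-\infty,1))$, then on $L^2(\Gamma)$*
$$\chi(h^2L)(\Lambda-B)\chi(h^2L)=\operatorname{Op}_h(\chi^2e)+O(h),\qquad e=\frac12\Big(H+\frac{S(\xi,\xi)}{1-|\xi|^2}\Big).$$

*Proof. Complex scaling.* In the coordinates $y+s\nu(y)$, with $J=\det(1+sS)$, the operator $k^2-\Delta$ is
$$P=-J^{-1}\partial_sJ\partial_s-J^{-1}\operatorname{div}_\Gamma J(1+sS)^{-2}\nabla_\Gamma+k^2.$$
Substitute $s=\tau t$, where $t>0$, $\tau=e^{-i\vartheta/2}$ and $\vartheta=\arg k$. Norms on $\Gamma\times(0,\infty)$ use the measure $(1+t)^ndy\,dt$. Put $\tilde\nabla=(1+t)^{-1}\nabla_\Gamma$ and $\theta=t/(1+t)$. Let $V_0$ consist of the $w$ with $w,w_t,\tilde\nabla w\in L^2$ and $w|_{t=0}=0$.

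By strict convexity, $\arg(1+s\kappa_j)^{-2}\in[2c_1\vartheta\theta,\vartheta]$ for some $c_1\in(0,1/4)$. Put
$$\vartheta'=\min(\vartheta,\pi/2-c_0h^{2/3}),\qquad m=e^{-i\vartheta'(1+c_1\theta)}.$$
Adding arguments gives, with $c,C$ independent of $c_0$,
$$\operatorname{Re}\frac m{\tau^2}\ge c,\qquad\operatorname{Re}\frac m{(1+s\kappa_j)^2}\ge c\,\frac{\theta+c_0h^{2/3}}{(1+t)^2},\qquad\operatorname{Re}(mk^2)\ge c\theta h^{-2}-Cc_0h^{-4/3}.$$
After integration by parts, the other terms in $(mPw,w)$ are $O\big(\|w\|(\|w_t\|+\|\theta\tilde\nabla w\|)\big)$. Poincaré's inequality on $t<h^{2/3}$ gives
$$h^{-4/3}\|w\|^2\le C\big(\|w_t\|^2+h^{-2}\|\theta^{1/2}w\|^2\big).$$
So for small $c_0$ and $h$,
$$\operatorname{Re}(mPw,w)\ge c\big(\|w_t\|^2+h^{-4/3}\|w\|^2+c_0h^{2/3}\|\tilde\nabla w\|^2\big),\qquad w\in V_0 .$$
Thus $P:V_0\to V_0^*$ is invertible, and Hardy's inequality yields
$$\|w/t\|\le C\|tPw\|.\tag{4}$$

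Let $u_g$ solve $Pu_g=0$ with trace $g$. The map $g\mapsto-\partial_su_g|_{t=0}$ is holomorphic in $(k,\tau)$ wherever $P$ is invertible. For $k,\tau>0$ it equals $\Lambda(k)$. By analytic continuation it is locally independent of $\tau$ and equals $\Lambda(k)$ for our parameters as well.

*Comparison with $B$.* Let $w_f=e^{-sB}f$, and note that $\operatorname{Re}(\tau b)\ge|b|/2$. Green's formula and the symmetry of $\Lambda$ in the bilinear pairing give
$$\int_\Gamma(\Lambda-B)f\cdot g=\tau\iint J\,(Pw_f)\,u_g\,dy\,dt.$$
Applying (4) to $u_g-w_g$, we get
$$\int_\Gamma(\Lambda-B)f\cdot g=\tau\iint J\,(Pw_f)\,w_g\,dy\,dt+O\big(\|tPw_f\|\,\|tPw_g\|\big).\tag{5}$$
The tangential part of $P$ differs from $L$ by a second-order operator with coefficients $O(t)$. Hence $\|Pw_f(t)\|_{L^2(\Gamma)}\le C\|M(t,L)f\|$, where
$$M(t,\mu)=\big(|k^2+\mu-b^2|+|b|+t(1+\mu)\big)e^{-|b|t/2}.$$
On the spectral set in (b), $M\le C\varrho e^{-c\varrho t}$ with $\varrho=(h^{-2}+\mu)^{1/2}$. On its complement, $M\le Ch^{-4/3}e^{-ct/h^{2/3}}$. Consequently
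$$\|Pw_f(t)\|_{L^2(\Gamma)}\le Ch^{-2}\ell\,e^{-ct/\ell}\|f\|_1,\qquad\|tPw_f\|\le Ch^{-2}\ell^{5/2}\|f\|,$$
with $\ell=h$ in case (b) and $\ell=h^{2/3}$ in general. Since $\|w_g(t)\|\le\|g\|$, formula (5) proves (a) and (b).

In case (c) the remainder in (5) is $O(h)$. Put $t=hv$ and $b_0=i\sqrt{1-|\xi|^2}$. The operator $e^{-sB}\chi(h^2L)$ is pseudodifferential, with principal symbol $e^{-\tau vb_0}\chi$ and seminorms $O(e^{-cv})$. So the main term of (5) has principal symbol
$$\chi^2\,\tau\int_0^\infty\big(Hb_0-2\tau vS(\xi,\xi)\big)e^{-2\tau vb_0}dv=\chi^2\Big(\frac H2-\frac{S(\xi,\xi)}{2b_0^2}\Big)=\chi^2e.\qquad∎$$

## 4. Proof of Theorem 1

### 4.1. Reduction to a self-adjoint pencil

Let $\beta(\mu)=(e^{2i\min(\vartheta,\pi/2)}+\mu)^{1/2}$, with values in the closed first quadrant. By Lemma 5(a) and transposition, $h\Lambda=\beta(h^2L)+o(1)$, both as a map $H_h^1\to L^2$ and as a map $L^2\to H_h^{-1}$. Interpolation then gives
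$$\operatorname{Re}\big(e^{-i\pi/4}h(\Lambda+k\gamma)\big)\ge c(1+h^2L)^{1/2}.$$
So the elliptic operator $\Lambda+k\gamma$ is invertible. It suffices to study the characteristic values of
$$F=(\Lambda+k\gamma)(\Lambda-k\gamma)=F_0+R,\qquad F_0=L+k^2(1-\gamma^2).$$

Choose $\chi\in C_c^\infty((-\infty,1))$ equal to $1$ on $[0,1-\frac12\min\gamma^2]$, and write $\chi$ for $\chi(h^2L)$. We need three estimates.

* The function $\beta$ is uniformly approximable by smooth symbols, so $[\beta(h^2L),\gamma]=o(1)$. Hence $h^2R=o(1):H_h^1\to H_h^{-1}$.
* With a slightly larger cutoff $\chi_1$, Lemma 5(b) gives $F\chi=(B+k\gamma)\chi_1(B-k\gamma)\chi+O(|k|)$. By the symbol calculus, $R\chi=O(|k|):L^2\to H_h^{-1}$.
* The operator $h^2F_0$ is elliptic on the support of $1-\chi$, so
$$\|(1-\chi)f\|_1\le Ch^2\|F_0f\|_{-1}+Ch\|f\|.\tag{6}$$

Together they give
$$\|Rf\|_{-1}\le o(1)\|F_0f\|_{-1}+C|k|\,\|f\|.\tag{7}$$

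### 4.2. Counting

In this subsection we multiply $F$ on both sides by $(1-\gamma^2)^{-1/2}$. Then $F_0=\mathcal L+k^2$, where $\mathcal L\ge0$ has principal symbol $|\xi|^2/(1-\gamma^2)$. We use the equivalent Sobolev norms defined by $\mathcal L$. Let $\omega_j^2$ be its eigenvalues and $N_0(r)=\#\{\omega_j\le r\}$. By [H], $2N_0(r)$ has the asymptotics stated in Theorem 1.

The spectral theorem gives
$$\|F_0f\|_{-1}\ge|k|\operatorname{dist}(k,\{i\omega_j\})\,\|f\|.\tag{8}$$
Fix $A=8C$, with $C$ as in (7). By (7) and (8), all large characteristic values satisfy $|\operatorname{Re}k|<A$.

Consider the rectangle $|\operatorname{Re}k|\le20A$, $r_0\le\operatorname{Im}k\le r$, with $r_0$ large and fixed. We may assume that $F$ is invertible on its boundary. Move each $\omega_j$ within $2A$ of $r_0$ or $r$ to the nearest of the points $r_0\pm2A$, $r\pm2A$. This replaces $F_0$ by $\tilde F_0=F_0+\Pi$, where
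$$m:=\operatorname{rank}\Pi=O(r^{n-1}),\qquad\|\Pi f\|_{-1}\le5A|k|\,\|f\|.$$
Let $\rho(k)$ be the distance from $k$ to the modified set $\{i\omega_j\}$. Apply (7), and (8) for $\tilde F_0$. Wherever $\rho\ge A$ we get
$$\|R\tilde F_0^{-1}\|\le\tfrac12,\qquad\|\Pi(F+\Pi)^{-1}\|\le10A/\rho.$$
By Rouché's theorem, $F+\Pi$ has as many characteristic values in the rectangle as $\tilde F_0$, namely $N_0(r)+O(r^{n-1})$.

The counts for $F$ and $F+\Pi$ differ by the winding number of
$$D(k)=\det\big(1-\Pi(F+\Pi)^{-1}\big).$$
On the vertical sides $\|\Pi(F+\Pi)^{-1}\|\le\frac12$. So there $|D|\ge2^{-m}$ and $\arg D$ changes by $O(m)$. Within distance $A$ of a horizontal side, $D$ is holomorphic and $|D|\le11^m$. Normalize $D$ to equal $1$ at a corner of that side. Jensen's inequality, applied to the holomorphic extension of $\operatorname{Re}D$ from the side, shows that $\operatorname{Re}D$ has $O(m)$ zeros on it. So $\arg D$ changes by $O(m)$ there too. This proves part 2.

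### 4.3. The band

Take characteristic values with $|k|\to\infty$ and $\operatorname{Re}k\to a$. Let $(\Lambda-k\gamma)f=0$ and $\|f\|=1$. By (7), $\|F_0f\|_{-1}=O(|k|)$. By (6), $\|(1-\chi)f\|_1=O(h)$. So a subsequence has a semiclassical measure $\mathfrak m$, which is a probability measure on $\Sigma$.

Put $\sigma=\sqrt{1-|\xi|^2}$. We have $k=i/h+a+o(1)$, and on the support of $\chi$ we have $b=i\sigma/h+a/\sigma+o(1)$. Let $\psi$ be real, smooth and supported near $\Sigma$. Pair the equation with $\chi\operatorname{Op}_h(\psi)\chi f$, using a self-adjoint quantization, and take real parts. The transpose of Lemma 5(b) shows that $\chi(\Lambda-B)(1-\chi)f=O(h)$. Lemma 5(c) then gives, in the limit,
$$\int\Big(-\tfrac12H_{\sigma-\gamma}\psi+\big(a(\gamma^{-1}-\gamma)+e\big)\psi\Big)d\mathfrak m=0,$$
where $H_{\sigma-\gamma}$ is the Hamiltonian vector field.

Let $X$ generate $\Phi_t$. On $\Sigma$ we have $H_{\sigma-\gamma}=-(\gamma^{-1}-\gamma)X$ and $e=(\gamma^{-1}-\gamma)\alpha$. Hence
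$$\int\big(\tfrac12X\psi+(a+\alpha)\psi\big)(\gamma^{-1}-\gamma)\,d\mathfrak m=0.$$
Choose $\psi=e^{2\varphi}$ on $\Sigma$, with $\varphi=\int_0^t(1-v/t)\,\alpha\circ\Phi_v\,dv$. Then $X\varphi=\langle\alpha\rangle_t-\alpha$. So $-a$ is an average of $\langle\alpha\rangle_t$ against a positive measure, for every $t$. Thus $-a\in[A_-,A_+]$, which proves part 1. ∎

## 5. Proof of Theorem 3

We construct a mode with $k\in i\mathbb R$ on a flat boundary, and show that a small convex bending moves it into $\operatorname{Re}k>0$. Throughout, $d=N+2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

### 5.1. A convex function with negative first variation

Let $\phi$ be convex and Lipschitz on $\mathbb R^N$. For $g$ with $\hat g$ compactly supported in $\{|\xi|^2<E\}$, put $u(x,s)=e^{-is\sqrt{E+\Delta}}g$ and
$$Q_E(g)=\frac12\int\phi\,(\Delta_x+\partial_s^2)|u|^2\big|_{s=0}\,dx,\qquad D(g)=\int\phi\,\Delta|g|^2dx=\int|g|^2\Delta\phi.$$

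**Lemma 6.** *For all large $N$ there exist $E>0$, a real Schwartz function $g$ as above, and a smooth convex $\phi$ with $\partial^j\phi=O(\langle x\rangle^{1-|j|})$ for every multi-index $j$, such that $Q_E(g)+200D(g)<0$.*

*Proof. Step 1: reduction to the Schrödinger equation.* Let $F(t)=e^{it\Delta}F_0$, with $F_0$ Schwartz. Take $0\le p\in C_c^\infty((0,\infty))$, $p\ne0$, and define $\hat g_E=p(E-|\xi|^2)\hat F_0$. The corresponding solutions satisfy
$$\int e^{-iEt}u_E(x,s)\,dE=F(t,x)P(t,s),\qquad P(t,s)=\int e^{-i\mu t-is\sqrt\mu}p(\mu)\,d\mu.$$
At $s=0$ we have $\partial_s^2|P|^2=\mathcal P''(t)$, where
$$\mathcal P(t)=\iint\frac{e^{-i(\mu-\mu')t}p(\mu)p(\mu')}{(\sqrt\mu+\sqrt{\mu'})^2}\,d\mu\,d\mu'$$
is a Schwartz function with $\mathcal P(0)>0$. Put $I(t)=\int\phi|F|^2dx$ and $J(t)=\int|F|^2\Delta\phi$. Plancherel's theorem gives
$$4\pi\int(Q_E+200D)(g_E)\,dE=\int\big(401\,J|P(t,0)|^2+I\mathcal P''\big)dt.\tag{9}$$
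We shall make the right side negative.

Let $C_1$ be the absolute constant in (11) below. Replacing $p(\mu)$ by $Tp(T\mu)$ replaces $P(t,0)$ by $P(t/T,0)$ and $\mathcal P(t)$ by $T\mathcal P(t/T)$. So we may fix $p$ such that
$$\int\big(401C_1\langle t\rangle^{-1}|P(t,0)|^2-\langle t\rangle\mathcal P''\big)dt<0.\tag{10}$$
Indeed, the first term contributes $O(\log T)$. The second contributes $-\int\langle t\rangle^{-3}\mathcal P\,dt$, which is at most $-cT$ for large $T$.

*Step 2: a solution whose upper edge moves concavely.* Let $R$ be large and $\ell=R^2$. Consider the one-dimensional Schrödinger solution
$$v(t,x)=e^{-R^2/4}\int_{1/\ell}^{\ell}e^{-ax-(1-it)a^2}da,\qquad\rho=|v|^2.$$
For a density $\rho$ write $\bar\rho(x)=\int_x^\infty\rho$. Let $Y\ge-\ell$ be a random variable with distribution function $e^{-\bar\rho}$ on $[-\ell,\infty)$. Put
$$\mathcal I[\rho]=\mathbb EY=\int_0^\infty(1-e^{-\bar\rho})-\int_{-\ell}^0e^{-\bar\rho},\qquad\mathcal J[\rho]=\mathbb E\rho(Y).$$
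We claim that, with absolute constants,
$$\mathcal I=-\min(\ell,R\langle t\rangle)+O(\langle t\rangle),\qquad\mathcal J\le C_1R\langle t\rangle^{-1}+C.\tag{11}$$

For $-\ell\le x\le0$, extending the $a$-integral to $\mathbb R$ changes it by $O(\langle x\rangle^{-1})$. For $x>0$ the integral is $O(\min(\langle x\rangle^{-1},e^{-x/\ell}))$. Put $y=-x/\langle t\rangle$. Evaluating the Gaussian integral, we get on $x\ge-\ell$
$$\sqrt\rho=\sqrt{\rho_0}+O(e^{-R^2/4}\langle x\rangle^{-1}),\qquad\rho_0=\pi\langle t\rangle^{-1}e^{(y^2-R^2)/2}\,1_{y>0}.$$
For $y>0$ we have $\bar\rho_0=\pi\int_0^ye^{(w^2-R^2)/2}dw$. This is $O(Re^{-R})$ for $y\le R-1$, and at least $y-R$ for $y\ge R$. The estimate for $\mathcal I$ follows.

Next, $\langle t\rangle\rho_0\le\pi+y\bar\rho_0$ and $y\le R+\bar\rho_0$. Hence $\rho\le CR\langle t\rangle^{-1}(1+\bar\rho)^2+C$. The variable $\bar\rho(Y)$ is a truncated standard exponential variable, so the estimate for $\mathcal J$ follows.

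Substitute $\mathcal I,\mathcal J$ for $I,J$ on the right of (9), divide by $R$, and let $R\to\infty$. By (10), (11) and dominated convergence, the result is negative for large $R$. Fix such an $R$.

Let $\eta(x)=\beta e^{-\beta x}1_{x>0}$, with $\beta\ge4\ell$. Both $\rho$ and $\rho*\eta$ are bounded by $Ce^{2\ell x_--2x_+/\ell}$, uniformly in $t$ and $\beta$. By dominated convergence, negativity persists with $\rho*\eta$ in place of $\rho$ if $\beta$ is large. Fix such a $\beta$.

*Step 3: many variables.* Let $v_\varepsilon=e^{it\partial_x^2}(e^{-\varepsilon x^2}v(0,\cdot))$. Since $v(0,\cdot)\notin L^2$, for all large $N$ we can choose $\varepsilon=\varepsilon_N\to0$ with $\|v_\varepsilon\|^2=N$. Let $Z_j$ be independent with density $\eta$, and set
$$F(t,x)=\prod_{j=1}^NN^{-1/2}v_\varepsilon(t,x_j),\qquad\phi(x)=\mathbb E\max(-\ell,\,x_1+Z_1,\dots,x_N+Z_N).$$
This $\phi$ is convex and Lipschitz. Put $\rho_N=|v_\varepsilon|^2*\eta$. Independence and the identity $\partial_x^2\max(x,y)=\delta(x-y)$ give
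$$I=-\ell+\int_{-\ell}^\infty\big[1-(1-\bar\rho_N/N)^N\big]dx,\qquad J=\mathbb E\rho_N(Y'),$$
where $Y'\ge-\ell$ has distribution function $(1-\bar\rho_N/N)^{N-1}$.

The formula
$$e^{it\partial_x^2}e^{-\varepsilon x^2-ax}=(1+4i\varepsilon t)^{-1/2}\exp\frac{-\varepsilon x^2-ax+ia^2t}{1+4i\varepsilon t}$$
shows that $\rho_N\to\rho*\eta$ pointwise, and that uniformly in $N$
$$\rho_N\le C\exp\big(Ct^2+2\ell x_--cx_+/\langle t\rangle^2\big).$$
Hence $I\to\mathcal I[\rho*\eta]$ and $J\to\mathcal J[\rho*\eta]$ for each $t$, and $|I|\le C\langle t\rangle^4$. Moreover $\rho_N(x+y)\ge e^{-\beta y}\rho_N(x)$ for $y>0$, so $\rho_N\le\beta\bar\rho_N$. Since $\mathbb E\bar\rho_N(Y')\le1$, we get $0\le J\le\beta$.

By dominated convergence, (9) is negative for all large $N$. So $(Q_E+200D)(g_E)<0$ for some $E$. This Hermitian form is invariant under conjugation, so it is negative on the real or the imaginary part of $g_E$. Call that part $g$.

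For fixed $g$, the form is the integral of $\phi$ against a Schwartz function. It therefore stays negative if we replace $\phi$ by $\max(\phi,2|x|-C)$, with $C$ large, and then mollify. The new $\phi$ has the required derivative bounds. ∎

### 5.2. An exact mode on a flat boundary

Let $m=\langle x\rangle^{-N-2}$ and $\delta>0$. Apply a smooth even Fourier cutoff of large radius to $20|g|+2\delta m$. This gives a real function $f_0$ with compactly supported Fourier transform and
$$20|g|+\delta m\le f_0\le20|g|+3\delta m.$$
Fix $\delta$ so small that $Q_E(g)+\frac12D(f_0)<0$.

Let $q$ be large and $\omega^2=4q^2+E$. We work on $\mathbb R_x^N\times(\mathbb R/\frac{2\pi}q\mathbb Z)_z$, with dual variable $\Xi=(\xi,nq)$, $n\in\mathbb Z$. Functions of $\Xi$ act as Fourier multipliers. Put $\sigma=\sqrt{\omega^2-|\Xi|^2}$ on $|\Xi|\le\omega$, and let
$$f=f_0\sin qz+g\sin2qz.$$
Factoring out $\sin qz$ shows that $\sigma f=\omega\gamma f$, where
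$$\gamma=\frac{\sqrt{3q^2+E+\Delta}\,f_0+2\cos(qz)\sqrt{E+\Delta}\,g}{\omega\,(f_0+2g\cos qz)}.$$
As $q\to\infty$, the numerator divided by $\omega f_0$ tends uniformly to $\sqrt3/2$. Since $|2g/f_0|\le0.1$, for large $q$ the function $\gamma$ is smooth and $0.7\le\gamma\le0.98$.

On the support of $\hat f_0$, the multiplier $\sqrt{3q^2+E-|\xi|^2}$ equals a constant plus $O(1/q)$ in $C^\infty$. Hence $Q_{3q^2+E}(f_0)\to\frac12D(f_0)$. Fix $q$ so large that also
$$Q_{3q^2+E}(f_0)+Q_E(g)<0.\tag{12}$$

### 5.3. Bending the boundary

Let $\Lambda_\varepsilon(k)$ be the Dirichlet-to-Neumann operator of $\{s>-\varepsilon\phi(x)\}$, periodic in $z$ and taken with respect to the measure $dx\,dz$. Put $k=i\omega+\varepsilon\zeta$. All estimates below are locally uniform in $\operatorname{Re}\zeta>0$.

Let $b=\sqrt{k^2+|\Xi|^2}$. It lies in the first quadrant and satisfies
$$|b|^2\asymp\big||\Xi|^2-\omega^2\big|+\varepsilon,\qquad\operatorname{Re}b\ge\operatorname{Re}k,\qquad\operatorname{Re}b\ge c\varepsilon/|b|.$$
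Define $U_\varepsilon=(\varepsilon/\operatorname{Re}b|_{\zeta=1})^{1/2}$. Then
$$U_\varepsilon^2\operatorname{Re}b\asymp\varepsilon,\qquad U_\varepsilon^2\le C\min(|b|,\langle\Xi\rangle^{-1}),\qquad U_\varepsilon\to U_0=(\sigma/\omega)^{1/2}1_{|\Xi|<\omega}\ \text{ pointwise}.\tag{13}$$
The first relation is Harnack's inequality in $\zeta$.

**Lemma 7.** *In operator norm on $L^2$, $\varepsilon^{-1}U_\varepsilon(\Lambda_\varepsilon-b)U_\varepsilon\to\mathcal K$. The operator $\mathcal K$ is compact, self-adjoint, independent of $\zeta$, and supported in $|\Xi|<\omega$. It satisfies $\langle\mathcal KU_0^{-1}f,U_0^{-1}f\rangle<0$.*

*Proof.* Write $s+\varepsilon\phi=\tau t$, and let $\nabla=\nabla_{x,z}$. The bilinear form of $k^2-\Delta$ becomes
$$a(u,v)=\tau\int\Big[\nabla u\cdot\nabla v+k^2uv+\frac\varepsilon\tau\nabla\phi\cdot(u_t\nabla v+v_t\nabla u)+\frac{1+\varepsilon^2|\nabla\phi|^2}{\tau^2}u_tv_t\Big].$$
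Let $\tau=e^{-i\vartheta}$ with $0\le\vartheta\le\pi/6$, and put $Z=a(u,\bar u)/\tau$. Then
$$\operatorname{Im}Z\ge c\varepsilon\|u\|^2+\vartheta\|u_t\|^2-C\varepsilon^2\|\nabla u\|^2,\qquad\operatorname{Re}Z\ge\tfrac14(\|\nabla u\|^2+\|u_t\|^2)-C\|u\|^2.$$
Hence $\operatorname{Im}Z+\varepsilon^{3/2}\operatorname{Re}Z\ge\vartheta\|u_t\|^2+c\varepsilon^{3/2}\|u\|_{H^1}^2$. So the Dirichlet problem is uniquely solvable along this arc of values of $\tau$. Its boundary form is holomorphic in $\tau$ and constant for real $\tau$. We may therefore compute $\Lambda_\varepsilon$ at $\vartheta=\pi/6$.

For boundary data $\varphi_1,\varphi_2$, let $u_j$ be the exact solutions and $w_j=e^{-\tau tb}\varphi_j$. By (13), $\|w_j\|_{H^1}\le C\|U_\varepsilon^{-1}\varphi_j\|$. For $v\in H_0^1$, integration by parts gives
$$a(w_j,v)=\varepsilon\int\big(2\nabla\phi\cdot\nabla w_j+w_j\Delta\phi+\varepsilon\tau^{-1}|\nabla\phi|^2\partial_tw_j\big)v_t.$$
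Coercivity now gives $\|\partial_t(u_j-w_j)\|\le C\varepsilon\|w_j\|_{H^1}$. Therefore
$$\int\Lambda_\varepsilon\varphi_1\cdot\varphi_2=a(u_1,w_2)=a(w_1,w_2)+O\big(\varepsilon^2\|w_1\|_{H^1}\|w_2\|_{H^1}\big).$$
Performing the $t$-integration yields $U_\varepsilon(\Lambda_\varepsilon-b-\varepsilon\Lambda')U_\varepsilon=O(\varepsilon^2)$. Here $\Lambda'$ preserves the $z$-frequency and has Fourier kernel
$$\tfrac12(2\pi)^{-N}\hat\phi(\xi-\xi')\big[(b-b')^2-|\xi-\xi'|^2\big],\qquad b'=b(\Xi').\tag{14}$$
To get this form we used the identity
$$(\xi-\xi')\cdot\frac{b\xi'-b'\xi}{b+b'}=\tfrac12\big[(b-b')^2-|\xi-\xi'|^2\big].$$
The derivative bounds on $\phi$ give $|\hat\phi(\xi)|\le C_j|\xi|^{-N-1}\langle\xi\rangle^{-j}$ for $\xi\ne0$. They also give $\widehat{\partial^2\phi}\in L^1$, so (14) has no part concentrated on the diagonal.

We have $|b-b'||b+b'|\le|\xi-\xi'||\xi+\xi'|$ and $|b|+|b'|\le\sqrt2\,|b+b'|$. If $\max(|\Xi|,|\Xi'|)\ge2\omega$, these give $|b-b'|\le C|\xi-\xi'|$. Otherwise they give $|b-b'|^2|bb'|^{1/2}\le C|\xi-\xi'|^{3/2}$. By (13), the kernel of $U_\varepsilon\Lambda'U_\varepsilon$ is therefore bounded by
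$$C|\xi-\xi'|^{\frac12-N}\langle\xi-\xi'\rangle^{-1}\langle\Xi\rangle^{-1/2}\langle\Xi'\rangle^{-1/2}.$$
By Young's inequality, the parts near the diagonal and near infinity have uniformly small norm. The remaining part converges in Hilbert–Schmidt norm, by dominated convergence.

The limit $\mathcal K$ has kernel (14) with $b=i\sigma$, multiplied on both sides by $U_0$. So $\langle\mathcal KU_0^{-1}f,U_0^{-1}f\rangle$ equals $\pi/q$ times the left side of (12). ∎

By Lemma 7,
$$\varepsilon^{-1}U_\varepsilon(\Lambda_\varepsilon-k\gamma)U_\varepsilon=\mathcal A_\varepsilon+\mathcal K+\mathcal R_\varepsilon,\qquad\mathcal A_\varepsilon=\varepsilon^{-1}U_\varepsilon(b-k\gamma)U_\varepsilon,\qquad\|\mathcal R_\varepsilon\|\to0.$$
Since $\gamma\le0.98$ and $\operatorname{Re}b\ge\operatorname{Re}k$, (13) gives $\operatorname{Re}\mathcal A_\varepsilon\ge c>0$. So $\mathcal A_\varepsilon^{-1}$ is uniformly bounded.

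Let $\pi_0$ be the orthogonal projection onto the closed subspace
$$\mathcal E=\{e\in L^2:\ \operatorname{supp}\hat e\subset\{|\Xi|\le\omega\},\ (\sigma-\omega\gamma)U_0e=0\}.$$
This space contains $U_0^{-1}f$. On it, $\mathcal M=\pi_0(1-U_0\gamma U_0)\pi_0\ge0.02$. We claim that
$$1_{|\Xi|<\omega}\,\mathcal A_\varepsilon^{-1}\to(\zeta\mathcal M)^{-1}\pi_0\quad\text{weakly}.\tag{15}$$

To see this, let $y_\varepsilon=\mathcal A_\varepsilon^{-1}\varphi$, and let $y$ be a weak limit point of $1_{|\Xi|<\omega}\,y_\varepsilon$. We have
$$(b-k\gamma)U_\varepsilon y_\varepsilon=\varepsilon U_\varepsilon^{-1}\varphi.$$
The right side tends to $0$ in $H^{-1/2}$, so $y\in\mathcal E$. Now pair the equation with $U_0e$, where $e\in\mathcal E$. Since $\omega\gamma U_0e=\sigma U_0e$, we get
$$\Big\langle\Big(\frac{b-i\sigma}\varepsilon-\zeta\gamma\Big)U_\varepsilon y_\varepsilon,\,U_0e\Big\rangle=\langle\varphi,\,U_\varepsilon^{-1}U_0e\rangle.$$
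On $|\Xi|<\omega$ we have $|b-i\sigma|\le C\varepsilon/(|b|+\sigma)$. So the multipliers $\varepsilon^{-1}(b-i\sigma)U_\varepsilon U_0$ and $U_\varepsilon^{-1}U_0$ are uniformly bounded there, and they tend pointwise to $\zeta$ and $1$. Hence $\zeta\langle\mathcal My,e\rangle=\langle\varphi,e\rangle$, which proves (15).

Write $\mathcal K=\mathcal K_1\mathcal K_2$, with $\mathcal K_2=|\mathcal K|^{1/2}$ and $\mathcal K_1=(\operatorname{sgn}\mathcal K)\mathcal K_2$. The operator $\Lambda_\varepsilon-k\gamma$ has a kernel exactly when
$$1+\mathcal K_2(\mathcal A_\varepsilon+\mathcal R_\varepsilon)^{-1}\mathcal K_1\tag{16}$$
does. By (15) and compactness, (16) converges in norm to $1+\zeta^{-1}\mathcal K_2\mathcal M^{-1}\pi_0\mathcal K_1$. The convergence is locally uniform in $\zeta$, by Vitali's theorem.

By Lemma 7, the compact self-adjoint operator $\mathcal M^{-1/2}\pi_0\mathcal K\pi_0\mathcal M^{-1/2}$ on $\mathcal E$ has an eigenvalue $-\zeta_0<0$. So $\zeta_0$ is an isolated characteristic value of the limit. By Rouché's theorem, $\Lambda_\varepsilon-k\gamma$ has an isolated characteristic value
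$$k=i\omega+\varepsilon(\zeta_0+o(1)),\qquad\operatorname{Re}k>0.$$
Fix a small $\varepsilon$ for which this holds.

Now multiply $\gamma$ by smooth cutoffs in $x$ that increase to $1$. The operators $\mathcal A_\varepsilon+\mathcal R_\varepsilon$ keep a uniformly positive real part and converge strongly. So (16) again converges in norm, and the characteristic value persists. We may thus assume that $\gamma$ is compactly supported in $x$. Dividing it by the surface element $\sqrt{1+\varepsilon^2|\nabla\phi|^2}$ gives the coefficient in (1), which still lies in $[0,0.98]$.

### 5.4. Closing up the obstacle

For large $j\in\mathbb N$ put $r=j/q$ and
$$K_j=\Big\{(x,y)\in\mathbb R^N\times\mathbb R^2:\ \frac{|x|^2+|y|^2-r^2}{2r}+\varepsilon\phi(x)\le0\Big\}.$$
This body is compact, smooth and strictly convex.

Use the coordinates $s=|y|-r$ and $z=r\arg y$, and restrict to functions invariant under rotation of $y$ by $2\pi/j$. These are $2\pi/q$-periodic in $z$. The defining function becomes $s+\varepsilon\phi+(|x|^2+s^2)/(2r)$. So the quotient exterior domains and their metrics converge smoothly, on bounded sets, to those of §5.3. Transfer $\gamma(x,z)$ to $\partial K_j$.

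Let $\mathcal N_j(k)$, $j\le\infty$, be the Neumann-to-Dirichlet map of the quotient domain, compressed to a fixed compact patch containing $\operatorname{supp}\gamma$. It is compact on $L^2$. For $\operatorname{Re}k>0$ the Neumann form is coercive uniformly in $j$, because
$$\operatorname{Re}\Big(\bar k\int|\nabla u|^2+k^2|u|^2\Big)=\operatorname{Re}k\int|\nabla u|^2+|k|^2|u|^2.$$
Suppose the Neumann data converge weakly in $L^2$ of the patch. Then the solutions are bounded in $H^1$ and converge locally weakly to the unique $H^1$ solution of the limit problem. Their traces on the patch converge strongly, by Rellich's theorem. Hence $\mathcal N_j\to\mathcal N_\infty$ in norm, locally uniformly in $k$.

Apply Rouché's theorem to $1-k\mathcal N_j(k)\gamma$. For large $j$, problem (1) outside $K_j$ has a nonzero $H^1$ solution with $\operatorname{Re}k>0$. This characteristic value is isolated, since $\Lambda(k)-k\gamma$ is a Fredholm family that is invertible for small $k>0$. So it persists when a small positive constant is added to $\gamma$. Then $0<\gamma<1$, and Theorem 3 follows. ∎

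## References

[Ga] J. Galkowski, *The quantum Sabine law for resonances in transmission problems*, arXiv:1511.05091.

[GS] I. Gohberg and E. Sigal, *An operator generalization of the logarithmic residue theorem and the theorem of Rouché*, Math. USSR Sb. 13 (1971).

[H] L. Hörmander, *The spectral function of an elliptic operator*, Acta Math. 121 (1968).

[HL] T. Hargé and G. Lebeau, *Diffraction par un convexe*, Invent. Math. 118 (1994).

[MM] A. Markus and V. Matsaev, *Comparison theorems for spectra of linear operators and spectral asymptotics*, Trudy Moskov. Mat. Obshch. 45 (1982).

[P1] V. Petkov, *Location of eigenvalues for the wave equation with dissipative boundary conditions*, arXiv:1504.06408.

[P2] V. Petkov, *Eigenvalues and resonances of dissipative acoustic operator for strictly convex obstacles*, arXiv:2310.01192.

[P3] V. Petkov, *Absence of eigenvalues of dissipative operator for strictly convex obstacles*, arXiv:2606.21958.

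[S] J. Sjöstrand, *Asymptotic distribution of eigenfrequencies for damped wave equations*, Publ. RIMS 36 (2000).

[SZ] J. Sjöstrand and M. Zworski, *The complex scaling method for scattering by strictly convex obstacles*, Ark. Mat. 33 (1995).

[Z] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
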